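\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bid}{\overline{\mathrm{id}}}
\DeclareMathOperator{\Aut}{Aut}

\title{Sharp thresholds for shotgun reconstruction\\ of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Przykucki, Roberts and Scott used a stability version of Harper's Theorem to show that a random subset of the hypercube $Q_n$ of density $p\in[n^{-1/4+\eps},1/2]$ can be reconstructed from the multiset of its balls of radius $2$. We prove that the sharp threshold is $p=1/n$, that for each fixed radius $r\ge2$ it is $(r-2)!/n^{r-1}$, and we find it for every radius up to $n^{1/2-\eps}$. In all these cases the threshold is the point at which a single ball carries $n$ bits of entropy.
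\end{abstract}

\section{Introduction}

We take the vertex set $V$ of the hypercube $Q_n$ to be the power set of $[n]$. We write $u+v$ for the symmetric difference of $u$ and $v$, and $u+i$ for $u+\{i\}$, so the neighbourhood of $u$ is $\Gamma(u)=\{u+i:i\in[n]\}$. The set of vertices within distance $r$ of $u$ is denoted by $B_r(u)$. We identify a Boolean function, or black and white colouring of $Q_n$, with its set $X\subseteq V$ of black vertices. The colouring of $B_r(u)$ is then recorded by the hypergraph
\[
 G_X(u)=\{S\subseteq[n]: |S|\le r,\ u+S\in X\}.
\]
For $r<n$, two coloured balls are isomorphic exactly when their hypergraphs differ by a permutation of $[n]$. We call the isomorphism class of $G_X(u)$ the \emph{card} of $u$, and the multiset of all $2^n$ cards the \emph{deck} of $X$. The set $X$ is \emph{$r$-distinguishable} if every set with the same deck is the image of $X$ under an automorphism of $Q_n$. This property is preserved when $r$ increases.

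The problem of recovering a random structure from such local pictures was posed by Mossel and Ross \cite{MR}, and is known as shotgun reconstruction. Call $X$ \emph{$p$-random} if it contains each vertex independently with probability $p$. Przykucki, Roberts and Scott \cite[Theorem 1.4]{PRS} proved the following.

\begin{thm}\label{thm:PRS}
Let $\eps>0$ and $n^{-1/4+\eps}\le p\le 1/2$. Then with high probability a $p$-random subset of $V$ is $2$-distinguishable.
\end{thm}

They also observed that radius $3$ suffices when $np/\log n\to\infty$. The proof of Theorem \ref{thm:PRS} rests on a stability version of Harper's vertex-isoperimetric theorem \cite{HarperV}, and this application was the motivation for the stability theorem of Przykucki and Roberts \cite{PR}.

These results leave open how small $p$ may be for a given radius, and whether there is a threshold. We answer both questions for all radii up to $n^{1/2-\eps}$. All logarithms in this paper are to base $2$. Let $\rho(t)$ be the survival probability of a branching process with Poisson$(t)$ offspring, and put
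\[
 \psi(c)=\frac12\int_0^c\rho(t)^2\,dt .
\]
This function vanishes on $[0,1]$, is strictly increasing on $[1,\infty)$, and is asymptotic to $c/2$. For $r<\sqrt n$ we may therefore define $c^*>1$ and $p^*$ by
\[
 c^*\psi(c^*)=\frac{r^2}{\log(n/r^2)},\qquad p^*=c^*\,\frac{(r-2)!}{n^{r-1}} .
\]

\begin{thm}\label{thm:threshold}
Fix $\eps>0$, let $r=r(n)$ satisfy $2\le r\le n^{1/2-\eps}$, and let $X\subseteq V$ be $p$-random.
\begin{enumerate}
\item[(i)] If $(1+\eps)p^*\le p\le 1/2$, then with high probability $X$ is $r$-distinguishable.
\item[(ii)] If $p\le(1-\eps)p^*$ and $2^np\to\infty$, then with high probability $X$ is not $r$-distinguishable.
\end{enumerate}
\end{thm}

Thus the threshold is $1/n$ for radius $2$ and $1/n^2$ for radius $3$. In general,
\[
 p^*\sim\frac{(r-2)!}{n^{r-1}}\ \text{ if } \frac{r^2}{\log n}\to0,
 \qquad
 p^*\sim\frac{(r-1)!}{n^{r-1}}\sqrt{\frac{2}{\log(n/r^2)}}\ \text{ if } \frac{r^2}{\log n}\to\infty .
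\]
For example, if $p=n^{-a}$ and $a>1$ is not an integer, then the least radius that allows reconstruction is $\lfloor a\rfloor+2$ with high probability. For fixed $r$, the threshold is the density at which $G_X(u)$ acquires a giant component.

We deduce Theorem \ref{thm:threshold} from a general criterion. Let $H=H(p)$ be the Shannon entropy, in bits, of the card of one vertex when $X$ is $p$-random.

\begin{thm}\label{thm:entropy}
Fix $\eps>0$, let $2\le r\le n^{1/2-\eps}$ and $p\le 1/2$, and let $X\subseteq V$ be $p$-random.
\begin{enumerate}
\item[(i)] If $H\ge(1+\eps)n$, then with high probability $X$ is $r$-distinguishable.
\item[(ii)] If $H\le(1-\eps)n$ and $2^np\to\infty$, then with high probability $X$ is not $r$-distinguishable.
\end{enumerate}
\end{thm}

Asymptotic notation refers to $n\to\infty$, implied constants may depend on $\eps$, and $n$ is always assumed to be large. An event holds with high probability if its probability tends to $1$. When we divide into cases according to the growth of $p$ or $r$, we pass to subsequences without further mention.

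We comment briefly on the hypotheses. The case $p>1/2$ follows by exchanging the colours. The condition $2^np\to\infty$ is needed, as otherwise $X$ may well be empty. Our estimates break down when $r$ is near $\sqrt n$, and we do not treat larger radii. Finally, our proof of uniqueness does not give an efficient algorithm.

The method of \cite{PRS} studies the neighbours of one vertex at a time, and takes a union bound over the $n!$ labellings of each ball. This costs about $n\log n$ bits per ball, while at the threshold a card has only $n$ bits of entropy. We argue globally instead, and show that any second way of assembling the cards has a very short description. The part played by vertex-isoperimetric stability is taken by a stability lemma for automorphisms of $Q_n$ (Lemma \ref{lem:stability}). Theorem \ref{thm:PRS} is used only to cover the range $p\ge n^{-1/5}$.

Stability for Harper's Theorem was also studied by Keevash and Long \cite{KL}. Shotgun reconstruction has been considered for random jigsaws by Balister, Bollob\'as and Narayanan \cite{BBN} and Martinsson \cite{Mar}, for lattices by Ding and Liu \cite{DL}, for groups by Raymond, Bland and McGoff \cite{RBM}, and for random graphs by Johnston, Kronenberg, Roberts and Scott \cite{JKRS}, among others. The entropy of an unlabelled random graph was investigated, at higher densities, by Choi and Szpankowski \cite{CS}.

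Several of our ingredients have familiar origins. The encoding of a second colouring by a bijection of $V$ is taken from \cite{PRS}, and the count of decks in Theorem \ref{thm:entropy}(ii) refines an argument given there for radius $1$. Sprinkling and resampling from a conditional distribution are standard devices. Decoding in a wave from a small known region is similar in spirit to spatial coupling in coding theory \cite{KRU}.

Section \ref{sec:prelim} contains basic facts about the entropy of a card, together with the stability lemma. We prove Theorem \ref{thm:entropy} in Section \ref{sec:main} and Theorem \ref{thm:threshold} in Section \ref{sec:explicit}.

\section{Preliminaries}\label{sec:prelim}

From now on $2\le r\le n^{1/2-\eps}$ and $p\le 1/2$. A \emph{hypergraph} is a family of subsets of $[n]$ of size at most $r$, where the empty set is allowed. Let $N$ be the number of such subsets, so that $\max\{n^2/2,n^{r/2}\}\le N\le n^r$. Let $\bG$ be the random hypergraph containing each of them independently with probability $p$, and let $m=pN$. The \emph{information} of a hypergraph $G$ is
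\[
 I(G)=-\log\bP(\bG\cong G)=-\log\bP(\bG=G)-\log\frac{n!}{|\Aut G|}.
\]
Writing $h_2$ for the binary entropy function, we obtain
\begin{equation}\label{eq:H}
 H=\bE I(\bG)=Nh_2(p)-\log n!+\bE\log|\Aut\bG| .
\end{equation}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $p\le n^{-1/5}$ and $m\le n^3$, then $m\le 41\max\{H,n\}/r$.
\item[(b)] If $H\le 2n$, then $m\le 82n/r$ and $p\le 82/n$.
\item[(c)] If $p\le p'\le 1/2$, then $H(p')\ge\min\{2n,\,H(p)-82n/r\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:H} we have $m\log(1/p)\le H+n\log n$. In (a) we have $1/p\ge\max\{n^{1/5},n^{r/2-3}\}\ge n^{r/40}$, and the bound follows. In (b), since $\log(1/p)\ge1$, we have $m\le 2n\log n$ and $p\le 4(\log n)/n$. Thus (a) applies and gives both bounds.

For (c), suppose that $H(p')\le 2n$. A card with parameter $p$ can be generated from one with parameter $p'$ by keeping each edge with probability $p/p'$. This adds at most one bit of entropy per edge, so $H(p)\le H(p')+p'N\le H(p')+82n/r$.
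\end{proof}

We use the following form of the bounded differences inequality (see \cite[Section 3]{McD}): if $F(G)$ changes by at most $1$ when one edge is added or removed, then $\bP(|F(\bG)-\bE F(\bG)|\ge t)\le 2\exp(-t^2/(2m+2t))$.

\begin{lem}\label{lem:conc}
Suppose that $p\ge n^{-4r}$, and let $\ell=5r\log n$. Adding or removing one edge changes $I(G)$ by at most $\ell$. Consequently, for all $t>0$,
\[
 \bP\bigl(|I(\bG)-H|\ge t\ell\bigr)\le 2\exp\left(-\frac{t^2}{2m+2t}\right).
\]
\end{lem}

\begin{proof}
Let $G$ and $G'$ differ in one edge. Then $\bP(\bG=G')\le n^{4r}\,\bP(\bG=G)$. Each copy of $G'$ on $[n]$ differs in one edge from a copy of $G$, so $G'$ has at most $N\le n^r$ times as many copies as $G$. The same bounds hold with $G$ and $G'$ exchanged.
\end{proof}

We next show that a map which preserves almost all neighbourhoods is close to an automorphism, even if it is undefined at a few vertices. Call $U\subseteq V$ \emph{nearly full} if every ball of radius $3$ has at most $\sqrt n$ vertices outside $U$. Given such a set and $z\in V$, call $i\in[n]$ \emph{blocked at $z$} if $i\in w+z$ for some $w\in B_3(z)\setminus U$. At most $3\sqrt n$ directions are blocked at $z$, and if $i\neq j$ are not blocked then
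\begin{equation}\label{eq:blocked}
 B_1(z+i)\setminus\{z\}\subseteq U\qquad\text{and}\qquad B_1(z+i+j)\subseteq U .
\end{equation}
For any $U\subseteq V$ let $U^\circ=\{y:B_1(y)\subseteq U\}$. A vertex $y$ is \emph{faulty} for an injection $g:U\to V$ if $y\in U^\circ$ and $g(\Gamma(y))\ne\Gamma(g(y))$.

\begin{lem}\label{lem:stability}
Let $U$ be nearly full, and let $g:U\to V$ be an injection with $b$ faulty vertices. Then some automorphism of $Q_n$ agrees with $g$ on all but at most $n^{10}b$ vertices of $U$.
\end{lem}

\begin{proof}
First let $xy$ be an edge inside $U$ such that $B_2(x)$ contains no faulty vertex. By \eqref{eq:blocked}, for all but $O(\sqrt n)$ directions $i$ both $x+i$ and $y+i$ lie in $U^\circ$, and then $g(x),g(x+i),g(y+i),g(y)$ is a walk. Vertices at distance $3$ are joined by only six walks of length $3$, so $g(x)$ and $g(y)$ are adjacent.

If $y\in U^\circ$ is not faulty, there is a unique automorphism $\alpha_y$ that agrees with $g$ on $B_1(y)$. Suppose that $y,y'\in U^\circ$ are adjacent and $B_3(y)$ contains no faulty vertex. Whenever $y+j\ne y'$, the vertex $g(y'+j)$ differs from $g(y)$ and is adjacent to both $g(y')$ and $g(y+j)$, by the first paragraph. Hence it equals $\alpha_y(y'+j)$. It follows that $\alpha_y=\alpha_{y'}$.

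Call $u\in V$ \emph{calm} if $B_8(u)$ contains no faulty vertex. Let $u$ be calm and let $y,y'\in U^\circ\cap B_3(u)$. Take a walk of length at most $6$ from $y$ to $y'$ inside $B_3(u)$, translate it by $\{i,j\}$, and join its ends to $y$ and $y'$ through $y+i$ and $y'+i$. By \eqref{eq:blocked} we can choose $i$ and $j$ so that the new walk lies in $U^\circ\cap B_5(u)$. Therefore $\alpha_y=\alpha_{y'}$, and we call this common automorphism $\beta_u$. As $B_2(u)$ meets $U^\circ$, it is always defined, and $\beta_u=\beta_{u'}$ for adjacent calm vertices $u,u'$. If $u\in U$ is calm, then it has a neighbour in $U^\circ$, so $g(u)=\beta_u(u)$.

At most $n^8b$ vertices are not calm. Partition the calm vertices into classes according to $\beta_u$. Every edge that leaves a class ends at a vertex that is not calm. By the edge-isoperimetric inequality \cite{HarperE}, at least $|A|$ edges leave any set $A$ with $|A|\le 2^{n-1}$. So the classes other than the largest contain at most $n^9b$ vertices in total, and the lemma follows.
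\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:main}

Part (ii) holds because there are too few decks. For part (i), suppose that a bijection $f$ rearranges the cards of $X$ into those of another colouring. We pick a small random set $J$ of directions, and divide the cube into levels according to the coordinates in $J$. If we know which cards lie on one level, then counting black neighbours reveals the colours on the next level. This shows us nearly the whole ball around each vertex of the next level, which usually identifies its card because $H>n$. So $f$ can be recovered from a very short list of corrections. The procedure tolerates some noise, so we may hold back a little of the randomness of $X$. We then use this randomness to rule out every candidate for $f$ that has a faulty vertex.

\begin{proof}[Proof of Theorem \ref{thm:entropy}(ii)]
Suppose first that $p<n^{-4r}$. The expected number of black vertices with another black vertex within distance $2r+1$ is $o(2^np)$. So with high probability some $x\in X$ has $B_{2r+1}(x)\cap X=\{x\}$. Also, with high probability the numbers of members of $X$ that do and do not contain $1$ differ by at least $2$. Replacing $x$ by $x+1$ then preserves the deck but changes the sum of the distances between black vertices. Hence $X$ is not $r$-distinguishable.

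Now suppose that $p\ge n^{-4r}$. Call a card \emph{common} if its information is at most $(1-\eps/2)n$, so that there are at most $2^{(1-\eps/2)n}$ common cards. By Lemmas \ref{lem:basic}(b) and \ref{lem:conc}, a given vertex has an uncommon card with probability at most
\[
 \exp\left(-\Omega\left(\frac{n}{r\log^2n}\right)\right)\le\exp(-rn^{\eps})\le\frac{p}{n^2N}.
\]
So with high probability at most $2^np/(nN)$ vertices have uncommon cards. The number of decks with this property is at most
\[
 (2^n+1)^{2^{(1-\eps/2)n}}\,(2^N+1)^{2^np/(nN)}=\exp(o(2^np)).
\]
Each deck belongs to at most $2^nn!$ distinguishable sets, and each set occurs with probability at most $(1-p)^{2^n}\le\exp(-2^np)$. Hence $X$ is $r$-distinguishable with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}(i)]
We may assume that $\eps\le1/10$ and, by Theorem \ref{thm:PRS}, that $p\le n^{-1/5}$. We may also assume that $r\ge2$ is the least radius for which $H\ge(1+\eps)n$. If $r\ge3$, then Lemma \ref{lem:basic}(b) applies to the radius $r-1$. So for every value of $r$ we have $m\le n^3$ and $pr\le 2n^{-1/5}$. Moreover $p\ge1/N$, as otherwise $H\le Nh_2(1/N)<n$. Using Lemma \ref{lem:basic}(a), we get
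\begin{equation}\label{eq:m}
 m\le 41H/r\qquad\text{and}\qquad p\ge n^{-r}.
\end{equation}
Set
\[
 \delta=\eps/40,\qquad s=rn^{2\delta},\qquad d=\lceil rn^{3\delta}\rceil,\qquad h=\lceil 4n/s\rceil,\qquad \tau=500h .
\]
These parameters satisfy
\begin{equation}\label{eq:par}
 r\log n=o(s),\quad s=o(d),\quad d\le\sqrt n,\quad dr\le n^{1-\eps},\quad dp\le n^{-1/10},\quad h=o(n).
\end{equation}
We state three claims, deduce the theorem from them, and prove them afterwards.

For $J\subseteq[n]$, let $G-J$ be the hypergraph on $[n]$ formed by the edges of $G$ that are disjoint from $J$. Two hypergraphs $G,G'$ are \emph{$(a,b)$-close} if $|(G\triangle\pi G')-J|\le b$ for some permutation $\pi$ of $[n]$ and some $J$ with $|J|\le a$. This relation is symmetric and depends only on isomorphism classes. If two hypergraphs are $(a,b)$-close to a third, then they are $(2a,2b)$-close to each other. A vertex $w$ is \emph{recognisable} in $X$ if there is no $w'\ne w$ such that $G_X(w)$ and $G_X(w')$ are $(d,4\tau)$-close. We call $X$ \emph{typical} if
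\begin{enumerate}
\item[(T1)] the set of recognisable vertices is nearly full;
\item[(T2)] for every $x\in V$, every set of at most $d$ directions meets at most $n/100$ of the two-element edges of $G_X(x)$.
\end{enumerate}

\begin{claim}\label{cl:typical}
With high probability a $p$-random set is typical.
\end{claim}

We now describe the decoding rule. It depends on a set $X_0\subseteq V$, which will be a noisy copy of $X$. Let $R$ be the set of vertices $w$ for which there is no $w'\ne w$ such that $G_{X_0}(w)$ and $G_{X_0}(w')$ are $(d,2\tau)$-close. For a bijection $f:V\to V$, put $\bar f(u)=f(u)$ if $f(u)\in R$, and $\bar f(u)=*$ otherwise. The faulty vertices of $\bar f$ are those of the restriction of $f$ to $f^{-1}(R)$.

Let $J\subseteq[n]$ have size $d$, and let $z\in V$. The \emph{level} of a vertex $x$ is the size of $J_x=J\cap(x+z)$. Given a map $g:V\to V\cup\{*\}$, define
\[
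 \sigma(y)=|X_0\cap\Gamma(g(y))|-|\{i\notin J: g(y+i)\in X_0\}|,
\]
with $\sigma(y)=0$ if $g(y)=*$. A vertex $x$ is \emph{marked} if $\sigma(x+j)=1$ for more than half of the directions $j\in J_x$. For $u\in V$ let
\[
 M(u)=\{S\subseteq[n]\setminus J:|S|\le r,\ u+S\text{ is marked}\},
\]
and say that $w\in V$ \emph{fits} $u$ if $|(M(u)\triangle\pi G_{X_0}(w))-J|\le\tau$ for some permutation $\pi$. By the definition of $R$, if a vertex of $R$ fits $u$ then no other vertex of $V$ does. Let $\Phi(g,u)$ be the vertex of $R$ that fits $u$, or $*$ if there is none. Observe that $\Phi(g,u)$ depends on $g$ only through its values on the set $P(u)$ of vertices in $B_{r+2}(u)$ whose level is lower than that of $u$. We call $g$ \emph{predictable} if, when $J$ and $z$ are chosen uniformly and independently,
\[
 \bP\bigl(\Phi(g,u)\ne g(u)\bigr)\le e^{-d/600}\qquad\text{for every }u\in V.
\]

A bijection $f:V\to V$ is an \emph{assembly} of $X$ if the set $X'=f^{-1}(X)$ satisfies $G_{X'}(u)\cong G_X(f(u))$ for all $u$. Since a card shows the colour of its centre, every set with the same deck as $X$ arises in this way. A card also shows the number of black neighbours of its centre, so an assembly satisfies
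\begin{equation}\label{eq:count}
 |X\cap f(\Gamma(y))|=|X'\cap\Gamma(y)|=|X\cap\Gamma(f(y))|\qquad\text{for all }y\in V.
\end{equation}
A set $Z\subseteq V$ is \emph{sparse for $f$} if, for every $u\in V$, it has at most $h$ elements in
\[
 \Lambda_f(u)=B_r(f(u))\cup\bigcup_{y\in B_{r+1}(u)}\bigl(f(\Gamma(y))\cup\Gamma(f(y))\bigr).
\]

\begin{claim}\label{cl:predict}
Let $f$ be an assembly of $X$. Suppose that $f^{-1}(X)$ is typical and that $X\triangle X_0$ is sparse for $f$. Then $f^{-1}(R)$ is nearly full and $\bar f$ is predictable.
\end{claim}

For $b\ge1$, let $\cF_b$ be the set of predictable maps of the form $\bar f$, with $f$ a bijection of $V$, that have exactly $b$ faulty vertices and differ from $\bid$ in at most $2n^{10}b$ places. This family depends only on $X_0$.

\begin{claim}\label{cl:few}
Suppose that $\bid$ is predictable. Then $\cF_b$ is empty for $b<e^{d/700}$, and $|\cF_b|\le\exp(5nbe^{-d/700})$ for every $b$.
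\end{claim}

We now deduce the theorem. Since $2^{-s}\le p$, we can write $X=X_0\triangle Z$, where $X_0$ and $Z$ are independent, $Z$ is $2^{-s}$-random, and $X_0$ is $p_0$-random for a suitable $p_0$. Using fresh randomness, choose $X'$ uniformly among the sets with the same deck as $X$. These sets all have the same size, so $X'$ is also $p$-random.

It is enough to show that with high probability $X'$ is the image of $X$ under an automorphism. Indeed, if $X$ is typical then by (T1) more than half of the vertices have cards that occur only once in the deck. A non-identity automorphism of $Q_n$ is an affine map over $\mathbb F_2$, so it fixes at most half of the vertices. Hence no set with this deck is preserved by a non-identity automorphism, and all such sets have orbits of the same size. So if $X$ is typical but not $r$-distinguishable, then $X'$ lies in a different orbit with conditional probability at least $1/2$.

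Choose, as a function of $X$ and $X'$, an assembly $f$ of $X$ with $f^{-1}(X)=X'$. Conditional on $X$ and $X'$, vertices belong to $Z$ independently, each with probability at most $2^{-s}/p\le n^r2^{-s}$. As $|\Lambda_f(u)|\le n^{r+3}$, the probability that $Z$ is not sparse for $f$ is at most
\[
 2^n\bigl(n^{2r+3}2^{-s}\bigr)^h\le 2^{n-sh/2}\le 2^{-n}.
\]
The same holds for the assembly $\id$. By Claims \ref{cl:typical} and \ref{cl:predict}, with high probability
\begin{equation}\label{eq:good}
 X'\text{ is typical},\qquad Z\text{ is sparse for }f,\qquad \bid\text{ is predictable}.
\end{equation}

Next condition instead on $X_0$, and suppose that $\bid$ is predictable. Say that $g\in\cF_b$ \emph{survives} if $|X\cap g(\Gamma(y))|=|X\cap\Gamma(g(y))|$ for each of its faulty vertices $y$. The equation for $y$ depends only on the intersection of $Z$ with the non-empty set $T_y=g(\Gamma(y))\triangle\Gamma(g(y))$. Revealing all but one vertex of $T_y$, we see that it fails with probability at least $2^{-s}$. Each $T_y$ has at most $2n$ elements and each vertex lies in at most $2n$ of these sets, so at least $b/(4n^2)$ of them are pairwise disjoint. By Claim \ref{cl:few} and \eqref{eq:par}, the expected number of survivors in $\bigcup_b\cF_b$ is at most
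\[
 \sum_{b\ge e^{d/700}}\exp\left(5nbe^{-d/700}-\frac{b2^{-s}}{4n^2}\right)
 \le\sum_{b\ge e^{d/700}}\exp\left(-\frac{b2^{-s}}{8n^2}\right)=o(1).
\]

We may therefore assume that \eqref{eq:good} holds and that there are no survivors. By Claim \ref{cl:predict}, the set $U=f^{-1}(R)$ is nearly full. Let $b$ be the number of faulty vertices of $\bar f$, and let $\alpha$ be the automorphism given by Lemma \ref{lem:stability}. Replace $f$, $X'$ and $U$ by $f\circ\alpha^{-1}$, $\alpha(X')$ and $\alpha(U)$. Then $f$ is still an assembly, $b$ is unchanged and \eqref{eq:good} still holds, so $\bar f$ is predictable by Claim \ref{cl:predict}.

Now $f$ moves at most $n^{10}b$ vertices of $U$. If $u\notin U$ and $\bar f(u)\ne\bid(u)$, then $u\in R=f(U)$, so $u$ is the image of one of these moved vertices. Thus $\bar f$ and $\bid$ differ in at most $2n^{10}b$ places. If $b\ge1$, then $\bar f\in\cF_b$, and it survives by \eqref{eq:count}. Hence $b=0$, and $f$ is the identity on $U$.

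It follows that $X'\cap U=X\cap U$. By \eqref{eq:blocked}, every $x\in V$ has a neighbour $y$ with $B_1(y)\setminus\{x\}\subseteq U$. Since $f(y)=y$, equation \eqref{eq:count} gives $|X'\cap\Gamma(y)|=|X\cap\Gamma(y)|$, so $X$ and $X'$ agree at $x$ as well. Thus $X'=X$, as required.
\end{proof}

It remains to prove the three claims.

\begin{proof}[Proof of Claim \ref{cl:typical}]
For a given vertex and a given set of directions, the condition in (T2) fails with probability at most $(100e\,dp)^{n/100}=n^{-\Omega(n)}$. There are at most $4^n$ choices, so (T2) holds with high probability.

For (T1), put $t=Hn^{-\delta}/r$ and let $\ell$ be as in Lemma \ref{lem:conc}. Then $t\ell=o(H)$, $\tau=o(t)$ and $d\log n=o(t)$. By \eqref{eq:m} and \eqref{eq:par}, the expected number of edges of $\bG$ that meet a given set of at most $4d$ directions is at most
\begin{equation}\label{eq:star}
 4drm/n=o(t).
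\end{equation}
For $|K|\le d$, call a hypergraph $G$ \emph{$K$-rich} if $I(G-J)\ge H-2t\ell$ for every $J\supseteq K$ with $|J|\le 4d$. This property depends only on $G-K$. It holds if $I(G)\ge H-t\ell$ and no set of $4d$ directions meets more than $t$ edges. So by Lemma \ref{lem:conc}, \eqref{eq:star} and Chernoff's inequality,
\begin{equation}\label{eq:rich}
 \bP(\bG\text{ is not $K$-rich})\le 2\exp\left(-\frac{t^2}{2m+2t}\right)+n^{4d}2^{-t}\le\exp\left(-\frac{n^{1-2\delta}}{100r}\right).
\end{equation}
Call a vertex $w$ \emph{rich} if $G_X(w)$ is $K$-rich for some $K$. We shall use the following observation twice. If $w\ne w'$, and either $w+w'\subseteq K$ or $|w+w'|>2r$, then $G_X(w)-K$ and $G_X(w')-K$ are determined by the colours of disjoint sets of vertices.

Take any $\lfloor d/3\rfloor$ vertices $w$ in a ball $B_3(v)$, and let $K$ be the union of the sets $w+v$. Their hypergraphs $G_X(w)-K$ are independent, so by \eqref{eq:rich} the probability that none of these vertices is rich is $\exp(-\Omega(n^{1+\delta}))$. There are at most $2^nn^d\le4^n$ choices. So with high probability every ball of radius $3$ contains fewer than $d/3$ vertices that are not rich.

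Let $k=\lceil4/\eps\rceil$. Since $d/3+4k\le\sqrt n$, it remains to show that with high probability no ball $B_3(v)$ contains $4k$ rich vertices that are not recognisable. Suppose that one does. Each of these vertices has a \emph{partner}, that is, another vertex whose hypergraph is $(d,4\tau)$-close to its own. We can greedily find $k$ disjoint pairs $(w_i,w_i')$ such that $w_i\in B_3(v)$ is rich and $G_X(w_i)$ is $(2d,8\tau)$-close to $G_X(w_i')$. Indeed, at each step either one of the unused vertices among our $4k$ has an unused partner, or two of them have the same partner.

Let $K'$ be the union of the sets $w+w'$ over all pairs of these $2k$ vertices at distance at most $2r$. Then $|K'|=O(r)=o(d)$. For each $i$, let $\pi_i$ be the permutation that witnesses closeness. Let $J_i$ be the union of $K'$, $\pi_iK'$, the set that witnesses closeness, and the set that witnesses the richness of $w_i$. Let $J_i'=\pi_i^{-1}J_i$. Then $J_i$ and $J_i'$ contain $K'$ and have size at most $4d$, and the following event holds:
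\begin{quote}
$E_i$: the hypergraph $F_i=G_X(w_i)-J_i$ has $I(F_i)\ge H-2t\ell$, and $G_X(w_i')-J_i'$ is isomorphic to a hypergraph that differs from $F_i$ in at most $t$ edges.
\end{quote}

Fix $v$ and all the $w_i,w_i',J_i,J_i'$, which can be done in $2^{n+(1+o(1))kn}$ ways. By the observation above, the $2k$ hypergraphs in the events $E_i$ are independent. Suppose that $I(F_i)\ge H-2t\ell$. At most $(N+1)^t$ hypergraphs $F$ differ from $F_i$ in at most $t$ edges, and each has $I(F)\ge H-3t\ell$. By \eqref{eq:star},
\[
 \bP(\bG-J_i'\cong F)\le\frac{\bP(\bG\cong F)}{\bP(\text{no edge of $\bG$ meets }J_i')}\le 2^{-I(F)+t}.
\]
Hence $\bP(E_i)\le 2^{-H+O(t\ell)}=2^{-(1-o(1))H}$. As $H\ge(1+\eps)n$, the total probability is at most $2^{n-\eps kn/2}\le2^{-n}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:predict}]
Write $X'=f^{-1}(X)$, $Z=X\triangle X_0$, $U=f^{-1}(R)$ and $g=\bar f$. Every ball of radius $r$ contains at most $h\le\tau$ elements of $Z$, so every vertex that is recognisable in $X$ lies in $R$. Also $u$ is recognisable in $X'$ exactly when $f(u)$ is recognisable in $X$. So $U$ is nearly full, by (T1) for $X'$.

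Fix $u\in V$. Let $A$ be the set of $y\in B_{r+1}(u)$ for which $Z$ meets $f(\Gamma(y))\cup\Gamma(f(y))$. As $Z$ is sparse for $f$, we have $|A|\le 2hn$. Call $x$ \emph{spoilt} if it has at least $n/100$ neighbours in $A$. There are at most $400h$ spoilt vertices. Indeed, two vertices have at most two common neighbours, so $k=400h+1=o(n)$ spoilt vertices would give $|A|\ge kn/100-k^2>2hn$.

Let $x\in B_r(u)$ be a vertex that is not spoilt. Call a direction $j$ \emph{dirty} if it is blocked at $x$ or if $x+j\in A$. There are at most $n/50$ dirty directions, and they do not depend on $J$ or $z$. Suppose that $j\in J$ is not dirty, and let $y=x+j$. Then $g=f$ on $B_1(y)\setminus\{x\}$, and $X_0$ agrees with $X$ on $f(\Gamma(y))\cup\Gamma(f(y))$. So by \eqref{eq:count},
\[
 \sigma(y)=|\{i\in J:y+i\in X'\}|=\mathbf 1_{X'}(x)+|\{i\in J\setminus\{j\}:\{i,j\}\in G_{X'}(x)\}|.
\]
Reveal the elements of $J$ one at a time, in a uniformly random order. By (T2), the conditional probability that the next element is dirty, or forms an edge of $G_{X'}(x)$ with an earlier element, is at most $(n/50+n/100)/(n-d)\le1/32$. By Hoeffding's inequality, more than $d/16$ elements are of this kind with probability at most $e^{-d/512}$. The same holds for the reverse order. So, with probability at least $1-2e^{-d/512}$, we have $\sigma(x+j)=\mathbf 1_{X'}(x)$ for all but at most $d/8$ directions $j\in J$.

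The level of $u$ is at most $d/4$ with probability at most $e^{-d/8}$, and every vertex $u+S$ with $S\cap J=\emptyset$ has the same level as $u$. Hence, outside an event of probability at most
\[
 2n^re^{-d/512}+e^{-d/8}\le e^{-d/600},
\]
each such vertex in $B_r(u)$ that is not spoilt is marked exactly when it lies in $X'$. Then $M(u)$ differs from $G_{X'}(u)-J$ in at most $400h$ edges. Moreover $G_{X'}(u)$ is isomorphic to $G_X(f(u))$, which differs from $G_{X_0}(f(u))$ in at most $h$ edges. So $f(u)$ fits $u$. If $f(u)\in R$, this gives $\Phi(g,u)=f(u)$. If $f(u)\notin R$, then no vertex of $R$ can fit $u$, and $\Phi(g,u)=*$. In both cases $\Phi(g,u)=g(u)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:few}]
Let $g\in\cF_b$, and let $D$ be the set on which $g$ and $\bid$ differ. We modify the rule $\Phi$ so that it makes no mistakes far from $D$. Put
\[
 \Psi(g,u)=\begin{cases}\bid(u)&\text{if $g$ and $\bid$ agree on $P(u)$,}\\ \Phi(g,u)&\text{otherwise,}\end{cases}
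\]
and call $u$ an \emph{error} if $\Psi(g,u)\ne g(u)$. If $u$ is an error, then $B_{r+2}(u)$ meets $D$. Furthermore, either $\Phi(g,u)\ne g(u)$ or $\Phi(\bid,u)\ne\bid(u)$, because in the first case of the definition we have $\Phi(g,u)=\Phi(\bid,u)$. Both maps are predictable, so the expected number of errors is at most
\[
 2n^{10}b\cdot n^{r+2}\cdot 2e^{-d/600}\le be^{-d/700}.
\]
Hence some choice of $J$ and $z$ gives at most $k=\lfloor be^{-d/700}\rfloor$ errors.

Given $J$, $z$ and the pairs $(u,g(u))$ for the errors $u$, we can recover $g$ level by level. If $k=0$, this procedure gives $g=\bid$, which is impossible because $\bid$ has no faulty vertices. If $k\ge1$, we obtain $|\cF_b|\le 4^n\bigl(2^n(2^n+1)+1\bigr)^k\le e^{5nk}$.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:explicit}

By Theorem \ref{thm:entropy}, we need only find where $H$ passes $n$. For small $r$ we shall see that each independent cycle of $\bG$ contributes about $\log n$ bits, while small tree components contribute almost nothing.

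\begin{lem}\label{lem:estimate}
Let $p=c\,(r-2)!/n^{r-1}$.
\begin{enumerate}
\item[(a)] Let $r$ be fixed. Then $H=o(n)$ uniformly for $c\le1-\eps$, and $H=\Omega(n\log n)$ for each fixed $c>1$.
\item[(b)] Let $r\to\infty$ with $r^2=O(\log n)$, and let $c>0$ be fixed. Then $H=(c\psi(c)+o(1))\,n(\log n)/r^2$. If $c<1$, then $H=o(n)$.
\item[(c)] Let $r^2/\log n\to\infty$ and $c=\Theta(r/\sqrt{\log n})$. Then $H=\frac{c^2n}{2r^2}\log(n/r^2)+o(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case the expected number of edges of size less than $r$ is $O(1)$, and these edges contribute $O(r\log n)=o(n)$ to $H$. We may therefore take $\bG$ to be $r$-uniform, with $N=\binom nr$ in \eqref{eq:H}. Then $m\sim cn/(r(r-1))$, and the degree of a point of $[n]$ is binomial with mean $\lambda=mr/n\sim c/(r-1)$. Let $v$ be the number of points of positive degree. If $r\to\infty$, then $\lambda\to0$ and
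\begin{equation}\label{eq:degrees}
 \bE(r|\bG|-v)=n\left(\frac{\lambda^2}2+O(\lambda^3)\right),\qquad
 \bE\sum_{i:\,\deg i\ge2}\deg i=n\bigl(\lambda^2+O(\lambda^3)\bigr).
\end{equation}

We first prove (a) and (b). Consider the bipartite incidence graph between the edges of $\bG$ and the points of positive degree. Suppose that it has $k$ components, of which $k'$ are trees. Its cycle rank is $\zeta=(r-1)|\bG|-v+k$. The expected number of its cycles of length $2j$ is at most $n^j\bigl(p\binom{n-2}{r-2}\bigr)^j\le c^j$.

A rooted plane forest has a prefix-free encoding with $O(1)$ bits per node. We can describe the card by a spanning forest of the incidence graph, rooted at edges of $\bG$, together with the point of each of the $\zeta$ remaining incidences. The other ends of these incidences need not be named, as each edge has exactly $r$ points. Therefore
\begin{equation}\label{eq:upper}
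 H\le\bE\zeta\cdot\log n+O(mr+1).
\end{equation}
If $c\le1-\eps$, then $\bE\zeta\le\sum_jc^j=O(1)$, so $H=O(n/r)$. This is $o(n)$ when $r\to\infty$. When $r$ is fixed, counting paths shows that the component of a given edge has at most $2\sum_jc^j=O(1)$ edges on average. So the expected number of edges in components with more than $K$ edges is $O(n/K)$. We encode only these components as above, and describe the rest by the number of each isomorphism type. This gives $H=O(n/K)+O_K(\log n)$ for every $K$, so again $H=o(n)$.

Now let $c>0$ be fixed. The isomorphism types of the $k'$ tree components can be arranged in at most $2^{O(r|\bG|)}$ different orders, since different orders give different plane forests. Isomorphic components may be permuted freely, so
\[
 |\Aut\bG|\ge(n-v)!\;k'!\;2^{-O(r|\bG|)}.
\]
We have $n!/(n-v)!\le n^v$ and $k'!\ge m^{k'}e^{-m}$, as well as $\log m=\log n-O(\log r)$ and $\log(1/p)=(r-1)\log n-O(r\log r)$. So \eqref{eq:H} gives
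\[
 H\ge\bE\bigl(\zeta-(k-k')\bigr)\log n-O(mr\log r).
\]
A component that is not a tree has more than $K$ edges of $\bG$ or contains a cycle of length at most $2K$. Hence $\bE(k-k')\le m/K+O_K(1)$ for every $K$. As $r\log r=o(\log n)$, comparison with \eqref{eq:upper} yields
\begin{equation}\label{eq:rank}
 H=(\bE\zeta+o(m))\log n .
\end{equation}

Let $r$ and $c>1$ be fixed. Schmidt-Pruzan and Shamir \cite{SS} showed that for every fixed $c'>1$, the random $r$-uniform hypergraph of density $c'(r-2)!/n^{r-1}$ has a component with $\Omega(n)$ points with high probability. Expose $\bG$ in two rounds, the first with $c'=(1+c)/2$. With high probability the second round adds $\Omega(n)$ edges inside this component. Each of them increases $\zeta$, and no edge decreases it. So $\bE\zeta=\Omega(n)$, which proves (a).

Let $r\to\infty$, and explore the component of a given edge for a bounded number of steps. Since $r^2=o(n)$ and $r\lambda\to c$, the exploration converges in distribution to a Poisson$(c)$ branching process, whose total size we call $T$. Writing $k$ as the sum over all edges of the reciprocal of the number of edges in their component, we get $\bE k=(\bE(1/T)+o(1))m$. It is classical \cite{ER} that $\bE(1/T)=\xi-c\xi^2/2$, where $\xi=1-\rho(c)$. By \eqref{eq:degrees},
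\[
 \frac{\bE\zeta}{m}\to\frac c2-1+\xi-\frac{c\xi^2}{2}.
\]
This expression vanishes for $c\le1$. Since $\xi=e^{c(\xi-1)}$, its derivative for $c>1$ is $(1-\xi)^2/2$. So it equals $\psi(c)$, and (b) follows from \eqref{eq:rank}.

For (c), note that $\lambda=\Theta(1/\sqrt{\log n})$, so both $mr$ and $m\log n$ are $o(n)$. Hence
\[
 Nh_2(p)=m(r\log n-\log r!)+o(n).
\]
Partition $[n]$ into classes of points that lie in exactly the same edges. The permutations that preserve every class form a subgroup of $\Aut\bG$ of index at most $|\bG|!$, and $\bE\log|\bG|!=O(m\log n)$. The points of degree zero form one class, and for each edge $S$ its $a_S$ points of degree one form another. As $\log j!\le\binom j2$, the remaining classes contribute to $\log|\Aut\bG|$ at most the number of pairs of points with two common edges. This number has expectation at most $c^2=o(n)$. So by \eqref{eq:H},
\[
 H=\bE\left[r|\bG|\log n-\log\frac{n!}{(n-v)!}-\sum_{S\in\bG}\log\frac{r!}{a_S!}\right]+o(n).
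\]
Using $(x/e)^j\le x!/(x-j)!\le x^j$ and then \eqref{eq:degrees}, we conclude that
\[
 H=\bE(r|\bG|-v)\log n-\bE\sum_{S\in\bG}(r-a_S)\log r+o(n)=\frac{\lambda^2n}{2}\log\frac{n}{r^2}+o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
By Theorem \ref{thm:entropy}, it suffices to show that $\liminf H/n>1$ in (i) and $\limsup H/n<1$ in (ii).

If $r$ is fixed, then $c^*\to1$. Part (ii) follows directly from Lemma \ref{lem:estimate}(a). Part (i) follows from the same lemma with $c=1+\eps/2$, together with Lemma \ref{lem:basic}(c).

If $r\to\infty$, then by Lemma \ref{lem:basic}(c) it is enough to consider $p=c\,(r-2)!/n^{r-1}$ for one sequence $c\sim(1+\eps/2)c^*$ and one sequence $c\sim(1-\eps/2)c^*$. We may assume that $r^2/\log n\to a\in[0,\infty]$. If $a=0$, then $c^*\to1$, and by Lemma \ref{lem:estimate}(b) the ratio $H/n$ tends to $\infty$ and to $0$ respectively. If $0<a<\infty$, then $c^*$ tends to the solution $c_0$ of $c_0\psi(c_0)=a$. For $c=(1\pm\eps/2)c_0$, Lemma \ref{lem:estimate}(b) gives $H/n\to c\psi(c)/a$, which is greater than $1$ and less than $1$ respectively. Finally, if $a=\infty$, then $c^*\sim r\sqrt{2/\log(n/r^2)}$, and Lemma \ref{lem:estimate}(c) gives $H/n\to(1\pm\eps/2)^2$.
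\end{proof}

\end{document}
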